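# The non-local heat equation with a moving boundary: a short proof and a corrected representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ascione, Patie and Toaldo [1] says that the time-nonlocal heat equation below a non-decreasing curve is classically well posed. It also says that the solution is given by the density of a delayed Brownian motion killed on the curve. We give a short proof of well-posedness under much weaker hypotheses. The representation cannot be proved as printed: we show that it holds for constant curves and fails for every other curve. The correct formula kills the process on the time-reversed curve.

## 1. Introduction

### 1.1 The problem

Let $\sigma$ be a driftless subordinator whose Lévy measure $\nu$ has infinite mass. This is the standing assumption (A1) of [1]. Put
$$\Phi(\lambda)=\int(1-e^{-\lambda r})\,\nu(dr),\qquad k(r)=\nu(r,\infty),\qquad L_t=\inf\{s\ge0:\sigma_s>t\},$$
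$$\partial_t^\Phi\psi(t)=\frac d{dt}\int_0^t k(t-r)\,(\psi(r)-\psi(0))\,dr .$$
The kernel $k$ is locally integrable on $[0,\infty)$. For $\Phi(\lambda)=\lambda^\alpha$, the operator $\partial_t^\Phi$ is the Caputo derivative. Let $B$ be a standard Brownian motion started at $0$ and independent of $\sigma$. Write $p(s,x)$ for its density and $P_s$ for its semigroup.

Throughout, $\varphi:[0,\infty)\to\mathbb R$ is continuous and non-decreasing, and $f\in C_c(-\infty,\varphi(0))$ is extended by zero. Let
$$D=\{(t,x):t>0,\ x<\varphi(t)\},\qquad D_x=\{t:(t,x)\in D\}.$$
The problem is
$$
\begin{cases}
\partial_t^\Phi u=\tfrac12\partial_x^2u&\text{in }D,\\
u(t,x)=0&t\ge0,\ x\ge\varphi(t),\\
u(0,x)=f(x)&x<\varphi(0),\\
u(t,x)\to0&\text{as }x\to-\infty,\text{ locally uniformly in }t\ge0 .
\end{cases}\tag{P}
$$
A *classical solution* is a function $u$ on $[0,\infty)\times\mathbb R$ that satisfies (P) pointwise and has
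$$u\in C(\overline D),\qquad u(t,\cdot)\in C^2(-\infty,\varphi(t))\ \text{ for } t>0,\qquad \partial^\Phi_tu(\cdot,x)\in C(D_x)\ \text{ for all } x.$$
These are items (1), (2), (3) and (5) of [1, Theorem 5.1]. Item (4) there is the following property, for $x\neq\varphi(0)$:

**(I)** $\partial_t^\Phi u(\cdot,x)$ is integrable on bounded subsets of $D_x$.

For $y<\varphi(0)$, let $X_t=y+B_{L_t}$ be the delayed Brownian motion, and let $\mathcal T=\inf\{t:X_t\ge\varphi(t)\}$. For $t>0$ put $p_\Phi(t,x)=\mathbb E\,p(L_t,x)$ and
$$q(t,x;y)=p_\Phi(t,x-y)-\mathbb E_y\big[p_\Phi(t-\mathcal T,x-\varphi(\mathcal T));\,\mathcal T<t\big],\qquad v(t,x)=\int q(t,x;y)f(y)\,dy. \tag{1}$$
Set $v(0,\cdot)=f$.

### 1.2 Previous results

Theorem 5.1 of [1] asserts that (P) has a classical solution, that (I) holds for $x\ne\varphi(0)$, and that this solution is $v$. Its hypotheses are:

- $f$ is Dini-continuous;
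- $\varphi$ is locally Lipschitz, and is $C^1$ with $\varphi'>0$ until the time, if any, after which it is constant;
- $\mathcal T$ has a continuous density;
- $\nu$ satisfies Orey's condition (A2);
- $\Phi$ satisfies a condition (A3), which includes the following.

**(S)** For some $\theta\in(\pi/2,\pi)$, $\Phi$ extends holomorphically to $\{|\arg z|<\theta\}$, and $\Phi(z)/z\to0$ uniformly there as $z\to\infty$.

Uniqueness is shown among solutions that satisfy (I) at every $x$ [1, Theorem 5.5]. For non-constant $\varphi$, two more hypotheses are used to place the solution in that class [1, Corollary 5.8]. Theorem 1.1 of [1] states existence, uniqueness and the representation by the killed density for $\Phi(\lambda)=\lambda^\alpha$. There $f$ is merely continuous, and $\varphi$ is continuous and either constant or strictly increasing with $\varphi'(0+)>0$.

The argument occupies Sections 2–5 and most of the appendix of [1]. It uses Fourier and contour estimates for densities, semi-Markov theory, and a Volterra equation for the density of $\mathcal T$. I know of no other treatment of general kernels with a moving boundary, and of no published correction.

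For power kernels in non-cylindrical domains, Kubica, Rybka and Ryszewska [11] construct weak solutions, and Pskhu [13] solves a boundary-value problem with Hölder lateral boundary. For fixed domains, see [3, 6].

### 1.3 Results

Set $\varphi(t)=\varphi(0)$ for $t<0$, and note that $L_t=0$ for $t\le 0$. For $(t,x)\in\mathbb R^2$ define
$$\tau=\tau(t,x)=\inf\{s\ge0:\ x+B_s\ge\varphi(t-\sigma_s)\},\qquad u(t,x)=\mathbb E\big[f(x+B_{L_t});\ L_t<\tau\big]. \tag{2}$$

**Theorem A.** *Let $\varphi$ be continuous and non-decreasing, and let $f\in C_c(-\infty,\varphi(0))$. Assume that $f$ is Dini-continuous, or that (S) holds. Then (P) has exactly one classical solution, namely the function $u$ in (2). If $f$ is Dini-continuous, then (I) holds at every $x$.*

**Theorem B.** *Under the same hypotheses:*

1. *$q(t,\cdot\,;y)$ is a density of $\mathbb P_y(X_t\in\cdot\,,\ t<\mathcal T)$.*
2. *If $\varphi$ is constant, then $v=u$.*
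3. *If $\varphi$ is not constant, $f\ge0$ and $f\not\equiv0$, then $v$ is not a classical solution of (P), whichever version of the density is used.*

Since $\lambda^\alpha$ satisfies (S), Theorem A contains all the existence, regularity and uniqueness assertions for (P) in the results of [1] listed above. For Dini data it needs no hypothesis on $\nu$ beyond (A1), no smoothness of $\varphi$, and no information about $\mathcal T$. Uniqueness no longer requires (I). Continuous dependence on $f$ is immediate from (2).

Parts 1 and 2 of Theorem B appear in [1] and are reproved here. Part 3 is new. It shows that the one remaining assertion, that $v$ is the solution when the boundary moves, is false.

The correction has a simple meaning. Using $L_{\sigma_s}=s$, $\sigma_{L_r}\ge r$, and $f=0$ on $[\varphi(0),\infty)$, we can rewrite (2) as
$$u(t,x)=\mathbb E\big[f(x+B_{L_t});\ x+B_{L_r}<\varphi(t-r)\text{ for all }r\in[0,t]\big].$$
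So the delayed Brownian motion must start at $x$ and be killed on the *reversed* curve.

**Method.** We treat (P) as a Dirichlet problem for the Lévy process $(t-\sigma_s,\,x+B_s)$. This viewpoint goes back to Doob [7] for the heat equation. For non-local time derivatives on cylinders it is used in [8, 10, 14]. The point here is that monotonicity of $\varphi$ lets all the regularity come from the Brownian coordinate. The probabilistic tools are the strong Markov property, the reflection principle and Dynkin's formula. No result of [1] is used.

## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line.

**The clock.** Since $\nu$ is infinite, $\sigma$ is strictly increasing. Hence $L$ is continuous, and $s<L_t$ if and only if $\sigma_s<t$. Markov's inequality, applied to $e^{-\sigma_s}$ and to $1-e^{-\sigma_s}$, gives
$$\mathbb EL_t\le \frac{e^t}{\Phi(1)},\qquad \mathbb P(L_\delta\le s)\le\frac{\Phi(1)\,s}{1-e^{-\delta}}\quad(\delta>0). \tag{3}$$

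**Dini moduli.** A *Dini modulus* is a non-decreasing subadditive function $\omega:(0,\infty)\to(0,\infty)$ with $\int_0^1\omega(r)\,dr/r<\infty$. Examples are $\sqrt r$ and the modulus of continuity of a non-zero Dini-continuous $f$. Such a function satisfies $\omega(ar)\le(1+a)\omega(r)$.

Let $\psi$ be bounded and measurable. Suppose that, at a given $x$, $|\psi(x+y)-\psi(x)|\le\omega(|y|)$ for all $y\neq0$. Since $\int\partial_y^jp(s,y)\,dy=0$ for $j\ge 1$, scaling gives
$$|\partial_x^jP_s\psi(x)|\le\int|\partial_y^jp(s,y)|\,\omega(|y|)\,dy\le C\,\omega(\sqrt s)\,s^{-j/2},\qquad j=1,2. \tag{4}$$
This bound is integrable at $s=L_\delta$. Indeed, by (3) and the Dini condition,
$$\mathbb E\big[\omega(\sqrt{L_\delta})\,L_\delta^{-j/2}\big]\le2\omega(1)+\sum_{n\ge0}2^{n+1}\omega(2^{-n/2})\,\mathbb P(L_\delta\le2^{-n})<\infty. \tag{5}$$

**The operator.** If $\psi\in C^1(\mathbb R)$ is constant near $-\infty$, Fubini's theorem gives
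$$\int_0^\infty k(r)\,\psi'(t-r)\,dr=\int\big(\psi(t)-\psi(t-r)\big)\,\nu(dr). \tag{6}$$

**The mean value property.** Let $Z_s=(t-\sigma_s,\,x+B_s)$. Its exit time from $D$ is $\zeta=L_t\wedge\tau$. Call a bounded Borel function $w$ on $\mathbb R^2$ *harmonic* if
$$w(t,x)=\mathbb E\,w(Z_\rho)\quad\text{for all }(t,x)\in D\text{ and all stopping times }\rho\le\zeta .$$

The time $\tau$ is finite, because $x+B$ eventually exceeds $\varphi(t)$. By right continuity,
$$x+B_\tau\ge\varphi(t-\sigma_\tau)\ge\varphi(0),$$
so $f(x+B_\tau)=0$. Therefore $u(t,x)=\mathbb Ef(x+B_\zeta)$. In particular, $u(t,x)=f(x)$ outside $D$, which gives the initial and exterior conditions in (P).

By the strong Markov property, $u$ is harmonic. So is the free solution
$$U(t,x)=\mathbb Ef(x+B_{L_t})=\mathbb E\,P_{L_t}f(x),$$
because $L_t$ is the exit time of $Z$ from the half-plane $\{t>0\}\supset D$. The function $U$ is continuous on $\mathbb R^2$, and each $U(t,\cdot)$ inherits the modulus of continuity of $f$.

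Finally, $p(s,y)\le1/|y|$ gives $|u(t,x)|\le\|f\|_1/\operatorname{dist}(x,\operatorname{supp}f)$. This is the condition at $-\infty$ in (P).

## 3. Proof of Theorem A

### Step 1. Continuity

For $s\in\mathbb R$ and $y\ge\varphi(0)$, put $g(s,y)=P_sf(y)$ if $s>0$ and $g(s,y)=0$ otherwise. These $y$ stay a positive distance away from $\operatorname{supp}f$, so $g$ is bounded and Lipschitz.

Let $\ell\ge0$ be a finite random time that depends only on $\sigma$. Condition on $\sigma$ and apply the strong Markov property of $B$ at $\tau$. This gives
$$\mathbb E[f(x+B_\ell);\ \ell<\tau]=\mathbb E\,P_\ell f(x)-\mathbb E\,g(\ell-\tau,\,x+B_\tau). \tag{7}$$
Taking $\ell=L_t$, we get
$$u=U-h,\qquad h(t,x)=\mathbb E\,g(L_t-\tau,\,x+B_\tau).$$
In particular, $h$ is harmonic.

**Lemma 1.** *The function $h$ is continuous on $\mathbb R^2$, and $|h(t,x)-h(t,x')|\le C|x-x'|^{1/2}$.*

*Proof.* Take two points $(t,x)$ and $(t',x')$, with times $\tau$ and $\tau'$, and suppose that
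$$|x-x'|+\sup_{r\ge0}|\varphi(t-r)-\varphi(t'-r)|\le\varepsilon\le1 .$$
Let $\rho=\tau\wedge\tau'$, and let $H$ be the first time at which the Brownian motion $B_{\rho+\cdot}-B_\rho$ reaches $\varepsilon$.

We claim that $|\tau-\tau'|\le H$. By symmetry we may suppose that $\rho=\tau$. At $s=\rho+H$, monotonicity of $\varphi$ gives
$$x+B_s\ge\varphi(t-\sigma_\tau)+\varepsilon\ge\varphi(t-\sigma_s)+\varepsilon .$$
Hence $x'+B_s\ge\varphi(t'-\sigma_s)$, which proves the claim.

By the reflection principle, $\mathbb P(H>\varepsilon)=\mathbb P(|B_\varepsilon|<\varepsilon)\le\sqrt\varepsilon$. On $\{H\le\varepsilon\}$ we have $|\tau-\tau'|\le\varepsilon$ and
$$|B_\tau-B_{\tau'}|\le\max_{s\le\varepsilon}|B_{\rho+s}-B_\rho|,$$
and this maximum has mean $C\sqrt\varepsilon$. Since $g$ is bounded and Lipschitz,
$$|h(t,x)-h(t',x')|\le C\big(\sqrt\varepsilon+\mathbb E|L_t-L_{t'}|\big).$$
Both assertions follow, because $h$ is bounded, $L$ is continuous in $L^1(\mathbb P)$, and $\varphi$ is uniformly continuous on each half-line $(-\infty,T]$. ∎

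Thus $u$ is continuous on $\mathbb R^2$.

### Step 2. Two space derivatives

**Lemma 2.** *Let $w$ be continuous and harmonic. Suppose that all the functions $w(t,\cdot)$ have a common Dini modulus $\omega$. Then $\partial_xw$ and $\partial^2_xw$ exist and are continuous in $D$.*

*Proof.* Fix $(t_0,x_0)\in D$. Choose $\delta\in(0,t_0/2)$ such that $c:=\varphi(t_0-2\delta)>x_0$, and put $\ell=L_\delta$.

Let $t>t_0-\delta$ and $x<c$. Then $Z$ stays in $D$ until the earlier of $\ell$ and the time at which $x+B$ hits $c$. Apply the mean value property at that time and condition on $\sigma$. The reflection principle gives
$$w(t,x)=\mathbb E\int_0^\ell m(s,c-x)\,w(t-\sigma_s,c)\,ds+\mathbb E\big[\big(P_\ell\,w^*(t-\sigma_\ell,\cdot)\big)(x)\big]. \tag{8}$$
Here $m(s,a)=a\,p(s,a)/s$ is the Brownian first-passage density. The function $w^*$ is the odd reflection of $w$: $w^*(r,y)=w(r,y)$ for $y<c$, and $w^*(r,y)=-w(r,2c-y)$ for $y\ge c$.

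Let $x$ range over a compact subset of $(-\infty,c)$. The first two $x$-derivatives of $m(s,c-x)$ are then bounded by $C(1\wedge s^{-3/2})$, which is integrable.

For the same $x$ we have $|w^*(r,x+y)-w^*(r,x)|\le C\omega(|y|)$ for all $r$ and all $y\neq0$. This is the hypothesis when $x+y<c$, and it follows from boundedness otherwise. By (4), the $j$-th $x$-derivative of the second integrand in (8) is at most $C\omega(\sqrt\ell)\ell^{-j/2}$ for $j=1,2$. This has finite mean by (5).

So (8) may be differentiated twice in $x$ under the integrals. By dominated convergence, the derivatives are continuous in $(t,x)$. ∎

By Lemma 1, Lemma 2 always applies to $h$. If $f$ is Dini-continuous, it also applies to $U$. If instead (S) holds, the regularity of $U$ is given by Lemma 3 in Section 4, which does not involve the boundary. In both cases, $\partial_x^2u$ exists and is continuous in $D$.

### Step 3. The equation

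Put
$$W(t,x)=\int_0^\infty k(r)\,\big(u(t-r,x)-f(x)\big)\,dr .$$
The integrand vanishes for $r\ge t$. So $W$ is continuous, and $\partial_t^\Phi u$ is by definition $\partial_tW$.

Fix $z\in D$ and $a>0$ such that the disc of radius $2a$ about $z$ lies in $D$. Let $\eta$ be any smooth function supported in the open disc of radius $a$ about $0$. Let $\rho>0$ be the exit time of $(-\sigma,B)$ from that disc.

The function $w=u*\eta$ is smooth with bounded derivatives. Averaging the mean value property of $u$ over starting points gives $w(z)=\mathbb E\,w(Z_{\rho\wedge s})$, where $Z_0=z$. Apply Dynkin's formula, divide by $s$, and let $s\downarrow0$. We find that the generator of $Z$ annihilates $w$ at $z=(t,x)$, that is,
$$\tfrac12\partial_x^2w(t,x)=\int\big(w(t,x)-w(t-r,x)\big)\,\nu(dr).$$
By (6), the right side equals $\partial_t(W*\eta)(z)$.

Since $z$ and $\eta$ are arbitrary, $\partial_tW=\frac12\partial_x^2u$ in the sense of distributions in $D$. Both $W$ and $\partial_x^2u$ are continuous there, so $\partial_tW$ exists classically and the identity holds pointwise. Thus $\partial_t^\Phi u=\frac12\partial_x^2u\in C(D)$, and $u$ is a classical solution.

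### Step 4. Property (I)

Let $f$ have Dini modulus $\omega$. By treating $f^+$ and $f^-$ separately, we may assume that $f\ge0$.

Fix $x$ and $0\le t<t'$. Since $\tau(t',x)\ge\tau(t,x)=:\tau$,
$$u(t',x)-u(t,x)\ge\mathbb E[f(x+B_{L_{t'}});\,L_{t'}<\tau]-\mathbb E[f(x+B_{L_t});\,L_t<\tau].$$
Apply (7) to both terms. The function $g$ is Lipschitz, and (4) gives $|\partial_sP_sf|=\frac12|\partial_x^2P_sf|\le C\omega(\sqrt s)/s$. Therefore
$$u(t',x)-u(t,x)\ge-\big(G(t')-G(t)\big),\qquad G(t)=C\,\mathbb E\int_0^{L_t}\Big(1+\frac{\omega(\sqrt s)}s\Big)ds .$$
The function $G$ is finite by (3) and the Dini condition.

Both $G$ and $u(\cdot,x)+G$ are non-decreasing, so $u(\cdot,x)$ has bounded variation on each $[0,T]$. By Fubini's theorem, $W(\cdot,x)$ is then a primitive of the convolution of $k\in L^1(0,T)$ with the finite signed measure $d_tu(\cdot,x)$. This convolution belongs to $L^1(0,T)$, which proves (I).

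### Step 5. Uniqueness

We use the extremum argument of Luchko [12], with a local average that removes any need for (I).

Let $w$ be the difference of two classical solutions, extended by $0$ to $t<0$. It is continuous on $\mathbb R^2$. Suppose that $M=\sup_{[0,T]\times\mathbb R}w>0$ for some $T$. By the side conditions in (P), the maximum is attained on a non-empty compact subset of $D$. Choose a maximiser $(t_0,x_0)$ with $t_0$ minimal. Then $\partial_x^2w(t_0,x_0)\le0$, and $\psi=w(\cdot,x_0)$ satisfies $\psi<M$ on $(-\infty,t_0)$.

Put $\psi_\varepsilon(t)=\varepsilon^{-1}\int_{t-\varepsilon}^t\psi$, and let $t_\varepsilon$ maximise $\psi_\varepsilon$ on $(-\infty,t_0]$. Since $\psi_\varepsilon\to\psi$ uniformly there, $t_\varepsilon\to t_0$. With $K(t)=\int_0^\infty k(r)\psi(t-r)\,dr$, identity (6) applied to $\psi_\varepsilon$ reads
$$\frac{K(t_\varepsilon)-K(t_\varepsilon-\varepsilon)}\varepsilon=\int\big(\psi_\varepsilon(t_\varepsilon)-\psi_\varepsilon(t_\varepsilon-r)\big)\,\nu(dr).$$
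The integrand is non-negative, and $K$ is $C^1$ near $t_0$ by the definition of a classical solution. Fatou's lemma gives
$$\partial_t^\Phi w(t_0,x_0)=K'(t_0)\ge\int\big(M-\psi(t_0-r)\big)\,\nu(dr)>0 .$$
This contradicts the equation. Hence $w\le0$, and by symmetry $w=0$. ∎

## 4. Data that are merely continuous

This section is needed only when $f$ is not Dini-continuous. Smoothness of the law of $L_t$ under sector conditions is studied in [2]. We prove directly the little that we need.

**Lemma 3.** *If (S) holds, then $\partial_x^2U$ exists and is continuous on $(0,\infty)\times\mathbb R$.*

*Proof.* For real $a$ we have $a^+=\frac1{2\pi i}\int_{1+i\mathbb R}e^{az}z^{-2}dz$. Hence, for $s\ge0$ and $t>0$,
$$\int_0^t\mathbb P(L_r>s)\,dr=\mathbb E(t-\sigma_s)^+=\frac1{2\pi i}\int_{1+i\mathbb R}e^{tz-s\Phi(z)}\,\frac{dz}{z^2}.$$

Fix $\theta'\in(\pi/2,\theta)$, and let $\Gamma$ consist of the two rays $1+e^{\pm i\theta'}[0,\infty)$. In the region between $1+i\mathbb R$ and $\Gamma$, Cauchy's estimate gives $\Phi'(z)\to0$ as $z\to\infty$. Also $\operatorname{Re}\Phi\ge0$ on $1+i\mathbb R$. Integrating $\Phi'$ along horizontal segments gives
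$$\operatorname{Re}\Phi(z)\ge-o(1)\,(1-\operatorname{Re}z)\qquad(z\to\infty)$$
in that region. So $e^{tz-s\Phi(z)}$ is bounded there, and we may move the contour to $\Gamma$.

On $\Gamma$ the integrand decays exponentially, locally uniformly in $(s,t)\in\mathbb R\times(0,\infty)$. The integral is therefore smooth in $(s,t)$. Differentiating in $t$ and then in $s$, we see that the law of $L_t$ has a density $b(s,t)$ on $[0,1]$ that is smooth on $[0,1]\times(0,\infty)$. Thus
$$U(t,x)=\int_0^1P_sf(x)\,b(s,t)\,ds+\mathbb E[P_{L_t}f(x);\,L_t>1].$$

The second term has jointly continuous $x$-derivatives by dominated convergence, since $\mathbb P(L_t=1)=0$. For the first term, use $\frac12\partial_x^2P_sf=\partial_sP_sf$ and integrate by parts. Its distributional second derivative in $x$ is
$$2\Big(P_1f(x)\,b(1,t)-f(x)\,b(0,t)-\int_0^1P_sf(x)\,\partial_sb(s,t)\,ds\Big).$$
This is jointly continuous, so it is also the classical derivative. ∎

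The proof of Theorem A is now complete.

## 5. The killed density: proof of Theorem B

**Part 1.** Consider the stopping time $S=\inf\{s>0:y+B_s\ge\varphi(\sigma_{s-})\}$.

If $y+B_s\ge\varphi(\sigma_{s-})$, then $\mathcal T\le\sigma_{s-}$ and $L_{\mathcal T}\le s$, because $L_{\sigma_{s-}}=s$. Conversely, if $\mathcal T<\infty$, then $s=L_{\mathcal T}$ satisfies $\sigma_{s-}\le\mathcal T$ and $y+B_s=\varphi(\mathcal T)\ge\varphi(\sigma_{s-})$. So $S$ and $\mathcal T$ are finite together, and in that case
$$S=L_{\mathcal T},\qquad \mathcal T=\sigma_{S-},\qquad y+B_S=\varphi(\sigma_{S-}).$$

Given $\sigma$, the equality $y+B_s=\varphi(\sigma_{s-})$ has probability zero at each of the countably many jump times of $\sigma$. Hence $\sigma_S=\mathcal T$ almost surely on $\{S<\infty\}$.

By the strong Markov property of $(\sigma,B)$ at $S$, the process $X_{\mathcal T+\cdot}$ is, given $\mathcal T<\infty$ and its value, a delayed Brownian motion started at $\varphi(\mathcal T)$. Also $\mathbb P_y(\mathcal T=t)\le\mathbb P_y(X_t=\varphi(t))=0$. Subtracting the law of $X_t$ on $\{\mathcal T<t\}$ from its full law gives the density $q$ in (1).

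**Part 2.** Let $\varphi\equiv c$. Condition on $\sigma$ and use the reflection principle. For $x<c$ this gives $u(t,x)=\int q_0(t,x,y)f(y)\,dy$, where
$$q_0(t,x,y)=p_\Phi(t,x-y)-p_\Phi(t,2c-x-y),\qquad x,y<c.$$
This kernel is symmetric in $x$ and $y$. The same computation shows that $q_0(t,\cdot,y)$, extended by zero, is a density of the killed process started at $y$. By Part 1 it equals $q(t,\cdot\,;y)$ almost everywhere.

The function $p_\Phi(t,\cdot)$ is continuous, since $\mathbb EL_t^{-1/2}<\infty$ by (3). The expectation in (1) is continuous in $x\ne c$, because $p_\Phi(\cdot,x-c)\le1/|x-c|$. Its value at $x=c$ is its limit there, by monotone convergence. So $q=q_0$ everywhere, and $v=u$.

**Part 3.** Let $\psi\in C_c^\infty(\mathbb R)$ and $\kappa(t)=\int_0^tk$. From any starting point $y$, the free process satisfies
$$\int_0^tk(t-r)\,\mathbb E_y\psi(X_r)\,dr-\frac12\int_0^t\mathbb E_y\psi''(X_r)\,dr=\kappa(t)\,\psi(y). \tag{9}$$
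To check this, take Laplace transforms in $t$. The transform of $k$ is $\Phi(\lambda)/\lambda$, and that of $\mathbb P(L_t>s)$ is $e^{-s\Phi(\lambda)}/\lambda$. So the transform of $\mathbb E_y\psi(X_t)$ is $\frac{\Phi(\lambda)}\lambda R\psi(y)$, where $R=\int_0^\infty e^{-s\Phi(\lambda)}P_s\,ds$. Identity (9) thus becomes the resolvent identity $\Phi(\lambda)R\psi-\frac12R\psi''=\psi$.

Let $\mu(d\xi)=\int f(y)\,\mathbb P_y(\mathcal T\in d\xi)\,dy$, a finite positive measure on $(0,\infty)$. Apply (9) to both terms of $q$ in (1), and integrate against $f(y)\,dy$. With $\langle\cdot,\cdot\rangle$ denoting integration in $x$, we get
$$\int_0^tk(t-r)\langle v(r)-f,\psi\rangle\,dr-\frac12\int_0^t\langle v(r),\psi''\rangle\,dr=-\int_0^t\kappa(t-\xi)\,\psi(\varphi(\xi))\,\mu(d\xi).$$
Differentiate in $t$. In the sense of distributions on $(0,\infty)\times\mathbb R$,
$$\partial_t^\Phi v-\tfrac12\partial_x^2v=-\Lambda,\qquad \Lambda(A)=\int\mu(d\xi)\int_0^\infty k(r)\,\mathbf 1_A\big(\xi+r,\varphi(\xi)\big)\,dr. \tag{10}$$

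If a version of $v$ were a classical solution, it would equal $u$ by Theorem A. Step 3 would then force $\Lambda(D)=0$. We show that, on the contrary,
$$\Lambda(D)=\int\mu(d\xi)\int_0^\infty k(r)\,\mathbf 1_{\{\varphi(\xi+r)>\varphi(\xi)\}}\,dr>0 .$$

Choose $r_0>0$ with $k(2r_0)>0$. Since $\varphi$ is continuous, non-decreasing and not constant, there are $0<t_1<t_2$ such that $\varphi(\xi+r_0)>\varphi(\xi)$ for all $\xi\in[t_1,t_2]$. For these $\xi$, the inner integral is at least $r_0k(2r_0)$. It remains to show that $\mu[t_1,t_2]>0$.

The jumps of $\sigma$ smaller than $t_2-t_1$ form a non-zero subordinator. It is independent of the other jumps, which arrive at a finite rate. So, with positive probability, $\sigma$ passes $t_1$ before any of the other jumps occurs. On that event $\sigma_{L_{t_1}}<t_2$, and hence $L_{t_1}<L_{t_2}$.

Given such a path of $\sigma$, with positive probability $y+B$ stays below $\varphi(0)$ on $[0,L_{t_1}]$ and exceeds $\varphi(t_2)$ at time $L_{t_2}$. Then $t_1<\mathcal T\le t_2$. This holds for every $y<\varphi(0)$, so $\mu[t_1,t_2]>0$. ∎

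### A concrete counterexample

Take $\Phi(\lambda)=\lambda^\alpha$ with $0<\alpha<1$, $\varphi(t)=t$, and any non-zero $f\ge0$ in $C_c^\infty(-\infty,0)$. These data satisfy the hypotheses of Theorems 1.1 and 5.1 of [1], but $v$ does not solve (P).

The only hypothesis that is not immediate is continuity of the density of $\mathcal T$, required in Theorem 5.1. It is derived from the other hypotheses in [1, Theorem 4.15], and here it can also be seen directly. Put $a=-y$. The passage times $H_c$ of $B\circ L$ form a stable subordinator with exponent $\sqrt{2\Phi}$, and $a+\mathcal T$ is the first $c$ at which $c-H_c$ reaches $a$. Kendall's identity [4, Chapter VII] says that this passage time has density at $c$ equal to $a/c$ times the density of $c-H_c$ at $a$. So $\mathcal T$ has the continuous density $\frac a{a+t}\,n_{a+t}(t)$, where $n_c$ is the density of $H_c$.

### Where the discrepancy arises

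Suppose that $\varphi'>0$ and that $\mu$ has a density $\mu'$. In the region $\varphi(0)<x<\varphi(t)$ swept by the boundary, (10) reads
$$\partial_t^\Phi v-\tfrac12\partial_x^2v=-\frac{k(t-\xi)\,\mu'(\xi)}{\varphi'(\xi)},\qquad \xi=\varphi^{-1}(x).$$

This term is visible in [1] itself. It appears in the formula for $\partial_x^2q$ (Proposition 4.17) and has no counterpart in the formula for the time derivative (Proposition 4.18). In the proof of Theorem 5.2 there, it is cancelled by inserting a Dirac mass into the non-local time derivative of $p_\Phi$. But that derivative is a function. The Dirac mass belongs only to the distributional derivative $\partial_x^2p_\Phi$.

For a constant boundary, $\Lambda$ is carried by the boundary and does no harm. A moving boundary leaves it behind, inside the domain. A related non-equivalence between formulations of fractional Stefan problems is discussed in [5].

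Standard facts about Lévy processes and Brownian motion used above can be found in [4, 9].
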